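\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist{nolistsep}

\title{The Tango bundle and a characterization of K3 surfaces of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ThA}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma1}{Lemma}[theorem]
\theoremstyle{remark}
\newtheorem{num}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cE{\mathscr{E}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cO{\mathscr{O}}
\newcommand\cZ{\mathscr{Z}}
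\newcommand\bP{\mathbf{P}}
\newcommand\bC{\mathbf{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}
\maketitle

{\small
Voisin's theorem on the syzygies of a K3 surface of genus $2k$ rests on a rank~$2$ bundle
whose determinant map has the smallest rank possible for a bundle without subpencils.
Rathmann observed that this map defines a Tango bundle on $\bP^{k+1}$.
We prove a converse. For $k\ge4$, every determinant map of minimal rank whose image has
dimension at least two comes from a possibly singular K3 surface of genus $2k$.
This surface is determined by the Tango bundle, and it has the Betti table found by Voisin.
}

\section{Introduction}

Let $M$ be a complex projective variety, $\cE$ a rank $2$ vector bundle on $M$, and
$H\subset H^0(\cE)$ a subspace of dimension $k+2\ge 4$. Assume that $H$ has no \emph{subpencil},
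i.e., that $s\wedge t\ne0$ in $H^0(\det\cE)$ whenever $s,t\in H$ are linearly independent.
Then the image $W$ of the determinant map $\wedge^2H\to H^0(\det\cE)$ satisfies
\begin{equation}\label{eq1}
\dim W\ge 2k+1.
\end{equation}
For the cotangent bundle of a surface this is the inequality of Castelnuovo and de Franchis.
On curves it is the rank $2$ case of the lemma of Paranjape and Ramanan \cite{PR}.

The case of equality has an important place in the theory of syzygies. Let $X$ be a K3 surface
whose Picard group is generated by an ample line bundle $L$ with $L\cdot L=4k-2$. Its Lazarsfeld Mukai
bundle \cite{L} has $k+2$ sections and no subpencil, while $h^0(L)=2k+1$. This bundle underlies
Voisin's proof \cite{V} of the vanishing of $K_{k,1}(X;L)$, and hence of Green's conjecture for
general curves of even genus. It also underlies the shorter proofs by Kemeny \cite{K} and
Rathmann \cite{R}.

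In this note we determine all cases of equality in which $W$ maps $M$ onto a variety of
dimension at least two.

Let $H$ and $W$ be vector spaces of dimensions $k+2$ and $2k+1$. We call a linear map
$\mu\colon\wedge^2H\to W$ a \emph{Tango map} if its kernel contains no nonzero decomposable tensor.
A Tango map is surjective. It defines a rank $k$ bundle $Q$ on $\bP=\bP(H^\vee)=\bP^{k+1}$, the
\emph{Tango bundle} \cite{T}, by the exact sequence
\begin{equation}\label{eq2}
0\to\cO(-2)\to H\otimes\cO(-1)\to W\otimes\cO\to Q\to0.
\end{equation}
Rathmann \cite{R} derives Voisin's theorem from this sequence. The same data define the extremal
Koszul modules of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFP}.

Let $\Grass_2(H)$ be the Grassmannian of $2$-dimensional quotients of $H$. Any pair $(M,\cE)$ with
determinant map $\mu$ maps rationally to the scheme
\begin{equation*}
\Sigma=\Grass_2(H)\cap\bP(W)\subset\bP(\wedge^2H).
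\end{equation*}
The points of $\Sigma$ correspond to the linear subspaces $\Lambda\subset\bP$ of codimension $2$
with $H^0(Q^\vee\vert_\Lambda)\neq0$, so we call $\Sigma$ the \emph{unstable locus} of $Q$.
We write $E$ for the universal quotient bundle on $\Sigma$, and $L=\det E=\cO_\Sigma(1)$.

The expected dimension of $\Sigma$ is $2k-\binom k2$. For $k=2$ and $k=3$, $\Sigma$ is a smooth
threefold of degree $2$ and $5$ respectively, see (\ref{num24}). For $k\ge6$ and general $\mu$
it is empty. Our result describes what can happen for special $\mu$.

\begin{ThA}
Let $\mu\colon\wedge^2H\to W$ be any Tango map with $k\ge4$. Then $\dim\Sigma\le2$.
If $\dim\Sigma=2$, then $\Sigma$ contains exactly one reduced and irreducible surface $X$, and
the following hold.
\begin{enumerate}
\item[\textup{1.}] $X$ spans $\bP(W)=\bP^{2k}$, has degree $4k-2$, and has at worst hypersurface
singularities.
\item[\textup{2.}] $X$ is arithmetically Cohen--Macaulay, and $\omega_X\cong\cO_X$.
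In particular, if $X$ is smooth, then it is a \textup{K3} surface of genus $2k$.
\item[\textup{3.}] $H=H^0(X,E)$, $W=H^0(X,L)$, and $c_2(E\vert_X)=k+1$.
\item[\textup{4.}] $K_{k-2,2}(X;L)=K_{k,1}(X;L)=0$. Hence $X$ has the Betti table of a general
\textup{K3} surface of genus $2k$.
\end{enumerate}
\end{ThA}

Nothing is assumed about the degree, the singularities or the canonical class of $X$.
Applied to (\ref{eq1}), the theorem gives the following.

\begin{corollary}\label{cor11}
Let $(M,\cE,H)$ be as above with $k\ge4$. Suppose that equality holds in \textup{(\ref{eq1})} and that
the image of the rational map $\phi$ defined by $W$ has dimension at least $2$. Then this image is a
surface $X$ as in the Main Theorem, and $\cE=\phi^*E$ on the open set where $H$ generates $\cE$.
If $\phi$ is birational onto its image, then $M$ is birational to a \textup{K3} surface or to a
ruled surface.
\end{corollary}

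The theorem also gives a model for K3 surfaces of every even genus: a K3 surface as in Voisin's
theorem is the unique surface of unstable subspaces of its Tango bundle. For $k=4$ this is Mukai's
description \cite{M} as a linear section of $\Grass_2(\bC^6)$. The model behaves well in families.

\begin{corollary}\label{cor12}
Let $k\ge4$, and let $\mu_t$ be a family of Tango maps over a smooth pointed curve. Assume that for
$t\ne0$ it comes from a family of \textup{K3} surfaces $X_t\subset\bP^{2k}$. Then the flat limit
$X_0$ is the surface attached to $\mu_0$. In particular, $X_0$ is reduced and irreducible and has the
same Betti table as $X_t$.
\end{corollary}

The closest earlier result that we know of concerns Steiner bundles. Following Dolgachev and Kapranov
\cite{DK}, Vall\`es \cite{Va} proved that a Steiner bundle of rank $n$ on $\bP^n$ with infinitely many
unstable hyperplanes is a Schwarzenberger bundle, so that these hyperplanes form a rational normal
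curve (see also \cite{AO}). The Main Theorem shows that K3 surfaces play the corresponding role for
Tango bundles.

We now outline the proof. For a surface $X\subset\Sigma$, let $I_X\subset X\times\bP$ be the zero scheme
of the universal section of $E$. It fits into a diagram
\begin{equation*}
\begin{tikzcd}
X \ar[d, hook] & I_X \ar[l, "p"'] \ar[d, hook] \ar[dr, "\pi"] \\
\bP(W) & \bP(Q) \ar[l] \ar[r] & \bP
\end{tikzcd}
\end{equation*}
and there are three steps.
\begin{enumerate}
\item We apply (\ref{eq1}) to subspaces of $H$ (section \ref{sec2}). This shows that the tangent spaces
of $\Sigma$ have dimension at most $3$, so that $X$ is a local complete intersection. It also yields an
analogue of Castelnuovo's lemma: if $m$ zeros of a section of $E$ are in linearly general position in
a $\bP^{m-3}$, then they lie on a rational normal curve contained in $\Sigma$.
\item The variety $I_X$ has dimension $k+1$, and $\bP(Q)$ has dimension $2k$. The self-intersection
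formula therefore constrains $X$. It shows that $\omega_X$ is numerically equivalent to
$\frac6k(\lambda-1)L$, where $\lambda=\deg X/(4k-2)$. This excludes threefolds and forces
$\lambda\ge1$ (section \ref{sec3}).
\item The monodromy group of $\pi$ contains the alternating group (section \ref{sec4}). Together with the
first step, this gives $\lambda=1$.
\end{enumerate}
The remaining assertions are deduced in section \ref{sec5}. The proof of assertion~4 is Rathmann's argument
\cite{R}, adjusted so that $X$ may be singular and $\pi$ need not be finite.

We do not treat odd genus or bundles of higher rank, and we do not decide which of the singular surfaces
$X$ are limits of smooth ones. See (\ref{rem57}) and (\ref{rem58}).

\section{The unstable locus}\label{sec2}

\begin{num}\label{num21}
We work over $\bC$, and $\bP(V)$ denotes the space of $1$-dimensional quotients of $V$.
Thus the points of $\bP$ are the nonzero elements of $H$ up to scalars.
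Fix a Tango map with $k\ge2$. From now on, $s\wedge t$ denotes an element of $W$. For subspaces
$A,B\subset H$, we write $A\wedge B\subset W$ for the span of the corresponding products.

We regard $W^\vee$ as a space of alternating forms on $H$. A point $x\in\Sigma$ is a form
$\alpha_x\in W^\vee$ of rank $2$, up to scalars. Its kernel $H_x$ has dimension $k$, and $E_x=H/H_x$.
The corresponding subspace $\Lambda\subset\bP$ consists of the lines in $H_x$.

The fibre of $Q$ at $s$ is $Q_s=W/(s\wedge H)$. Hence the zero set of $s$, as a section of $E$, is
\begin{equation*}
Z(s)=\{x\in\Sigma \mid s\in H_x\}=\Sigma\cap\bP(Q_s),\qquad \bP(Q_s)=\bP^{k-1}.
\end{equation*}
For $X\subset\Sigma$ we put $Z_X(s)=Z(s)\cap X$. For a subset $Z\subset\Sigma$, we let
$\langle Z\rangle\subset W^\vee$ be the vector space spanned by the forms $\alpha_x$, $x\in Z$, and we let
$H_Z=\bigcap_{x\in Z}H_x$.
\end{num}

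The next lemma is the classical argument behind (\ref{eq1}).

\begin{lemma}\label{lem22}
Let $A\subset H$ be a subspace of dimension $a$.
\begin{enumerate}
\item[\textup{1.}] If $a\ge2$, then $\dim A\wedge A\ge2a-3$.
\item[\textup{2.}] If $1\le a\le k+1$, then $\dim A\wedge H\ge k+a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sending a $2$-dimensional subspace $U\subset H$ to the line $U\wedge U\subset W$ defines a morphism from
the Grassmannian to projective space. It is given by sections of an ample line bundle, so it is finite.
The subspaces $U\subset A$ form a variety of dimension $2a-4$, and those with $U\cap A\ne0$ form a variety
of dimension $k+a-1$. Their images have the same dimensions, and they consist of lines in $A\wedge A$ and
$A\wedge H$ respectively.
\end{proof}

\begin{proposition}\label{prop23}
The unstable locus has the following properties.
\begin{enumerate}
\item[\textup{1.}] Every Zariski tangent space of $\Sigma$ has dimension at most $3$.
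\item[\textup{2.}] If $Z\subset Z(s)$ is nonempty, then $\dim H/H_Z\ge\dim\langle Z\rangle+1$.
\item[\textup{3.}] For $0\neq\nu\in H^\vee$, the forms in $W^\vee$ which are divisible by $\nu$ form a
space of dimension at most $2$.
\item[\textup{4.}] $\Sigma$ contains no plane.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The tangent space at $\alpha_x$ to the cone over $\Grass_2(H)$ consists of the forms which vanish on
$\wedge^2H_x$. So the tangent space to the cone over $\Sigma$ is the annihilator of $H_x\wedge H_x$ in
$W^\vee$. Its dimension is at most $(2k+1)-(2k-3)=4$.

2. Let $a=\dim H_Z$, so $1\le a\le k$. The space $\langle Z\rangle$ annihilates $H_Z\wedge H$, hence its
dimension is at most $k+1-a$.

3. These forms annihilate $\Ker\nu\wedge\Ker\nu$, which has dimension at least $2k-1$.

4. There are two kinds of planes in $\Grass_2(H)$. The first consists of forms with a common linear factor,
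and is excluded by 3. The second consists of all forms on a $3$-dimensional quotient of $H$, and is
excluded by 2.
\end{proof}

\begin{num}\label{num24}
By the first assertion, $\Sigma$ embeds locally into a smooth threefold. This has two consequences.
\begin{enumerate}
\item[(i)] $\dim\Sigma\le3$, and an irreducible component of dimension $3$ is a smooth connected component.
For $k=2,3$ all components have dimension at least $3$, so $\Sigma$ is a transversal linear section
of the Grassmannian.
\item[(ii)] An integral surface in $\Sigma$ is locally a Cartier divisor in a smooth threefold.
\end{enumerate}
\end{num}

\begin{num}\label{num25}
We record some facts about lines. A line in $\Grass_2(H)$ consists of the forms $\nu\wedge\tau$, $\tau\in T$,
where $T\subset H^\vee$ has dimension $3$ and $0\ne\nu\in T$. We call $\nu$ its \emph{vertex}.
\begin{enumerate}
\item[(i)] A line in $\Sigma$ is determined by its vertex, by (\ref{prop23}.3).
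\item[(ii)] A section $s$ has a zero on the line if and only if $\nu(s)=0$. It vanishes on the whole line
if and only if it is annihilated by $T$.
\item[(iii)] Let $x\ne y$ be points of $Z(s)$ such that $E_x^\vee\cap E_y^\vee\ne0$ in $H^\vee$. Then
$\alpha_x$ and $\alpha_y$ have a common factor, so the line through $x$ and $y$ is contained in $Z(s)$.
\end{enumerate}
\end{num}

\begin{num}\label{num26}
Linear relations between points of $\Sigma$ can be used to produce new points.
Let $x_1,\dotsc,x_m\in Z(s)$ be distinct points, represented by forms $\alpha_i$ with $\sum\alpha_i=0$.
On $F=\oplus_iE_{x_i}$ we have the symplectic form $\omega=\oplus_i\alpha_i$. The image $H'$ of $H$ in $F$
is isotropic.

Given numbers $z_1,\dotsc,z_m$, let $z$ be the endomorphism of $F$ which acts on $E_{x_i}$ as $z_i$.
For $u\in\bC\setminus\{z_1,\dotsc,z_m\}$ put
\begin{equation*}
\beta_u=\sum_i\frac{\alpha_i}{z_i-u}\in Q_s^\vee\subset W^\vee.
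\end{equation*}
\emph{If $\dim(H'+zH')\le\dim H'+2$, then each $\beta_u$ has rank at most $2$}, so it is either zero or
a point of $Z(s)$.

Indeed, $\beta_u$ is the pullback to $H$ of the form $\omega\big((z-u)^{-1}\,\cdot\,,\,\cdot\,\big)$ on $H'$.
The subspace $H''=\{v\in H'\mid zv\in H'\}$ has codimension at most $2$ in $H'$, and so does $(z-u)H''$.
The latter lies in the kernel of this form because $H'$ is isotropic.
\end{num}

\begin{proposition}[Castelnuovo lemma]\label{prop27}
Let $x_1,\dotsc,x_m\in Z(s)$ be $m\ge4$ points which span a $\bP^{m-3}$, and assume that any $m-2$ of them
are linearly independent. Then they lie on a rational normal curve of degree $m-3$ which is contained
in $Z(s)$.
\end{proposition}
\begin{proof}
The relations among the points form a space of dimension $2$, and a nonzero relation has at most one vanishing
coefficient. After scaling the forms, we may take as a basis
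\begin{equation*}
\sum\alpha_i=0,\qquad\sum z_i\alpha_i=0
\end{equation*}
with distinct $z_i$. In the notation of (\ref{num26}), these relations say that $H'+zH'\subset H'^\perp$.
By (\ref{prop23}.2) we have $\dim H'\ge m-1$, hence
\begin{equation*}
\dim H'^\perp=2m-\dim H'\le\dim H'+2.
\end{equation*}
So (\ref{num26}) applies.

For $w\in W$ write $\beta_u(w)=f_w(u)/\prod_i(z_i-u)$. The two relations show that the polynomial $f_w$ has
degree at most $m-3$. The map $w\mapsto f_w$ has rank $m-2$, so every polynomial of degree at most $m-3$ occurs.
Therefore $u\mapsto\beta_u$ parametrizes a rational normal curve of degree $m-3$. It passes through $x_i$
at $u=z_i$.
\end{proof}

\begin{corollary}\label{cor28}
A $1$-dimensional irreducible component $\Gamma$ of $Z(s)$ is a rational normal curve of degree at most $k-1$.
\end{corollary}
\begin{proof}
Let $\Gamma$ span $\bP^e\subset\bP(Q_s)$. By the proposition, $e+3$ general points of $\Gamma$ lie on a rational
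normal curve of degree $e$ in $Z(s)$. These points lie on no other component of $Z(s)$, so that curve is $\Gamma$.
\end{proof}

\section{Intersection theory on the Tango bundle}\label{sec3}

In this section we compute the canonical class of a surface in $\Sigma$ from its degree.

\begin{num}\label{num31}
The variety
\begin{equation*}
Y=\bP(Q)=\{(\alpha,s)\in\bP(W)\times\bP\mid\alpha(s,\,\cdot\,)=0\}
\end{equation*}
is smooth of dimension $2k$. Let $h$ and $\xi$ be the hyperplane classes of $\bP(W)$ and $\bP$.
We will use the power series
\begin{equation}\label{eq3}
F_m=\frac{1+2\xi}{(1+\xi)^m}=\sum_{j\ge0}(-1)^j\,\frac{m-1-j}{m-1+j}\binom{m-1+j}{j}\,\xi^j\qquad(m\ge2)
\end{equation}
and the Catalan numbers $\Cat_m=\frac1{m+1}\binom{2m}m$.

By (\ref{eq2}) we have $c(Q^\vee)=F_{k+2}$. Write $q_j$ for the coefficients of this series. The cohomology
ring of $Y$ is generated by $h$ and $\xi$, with relations
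\begin{equation}\label{eq4}
\xi^{k+2}=0,\qquad\sum_{j=0}^kq_j\,\xi^jh^{k-j}=0,
\end{equation}
and $\xi^{k+1}h^{k-1}$ is the class of a point. In particular, the ring depends only on $k$.

For a closed subscheme $X\subset\Sigma$, let $I_X\subset X\times\bP$ be the zero scheme of the universal
section of $E\boxtimes\cO(1)$. It is a closed subscheme of $Y$, and $p\colon I_X\to X$ is a
$\bP^{k-1}$-bundle. Its class in $X\times\bP$ is $\xi^2+h\xi+c_2(E)$, hence
\begin{equation}\label{eq5}
p_*\big(\xi^{k-1+i}\cap[I_X]\big)=c_i(E)\cap[X].
\end{equation}
\end{num}

\begin{lemma}\label{lem32}
If $X\subset\Sigma$ has pure dimension $2$, then
\begin{equation*}
(4k-2)\int_Xc_2(E)=(k+1)\deg X.
\end{equation*}
\end{lemma}
\begin{proof}
Multiply the second relation in (\ref{eq4}) by $\xi$ and integrate over $I_X$. By (\ref{eq5}) we obtain
\begin{equation*}
q_k\int_Xc_2(E)+(q_{k-1}+q_{k-2})\deg X=0.
\end{equation*}
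From (\ref{eq3}) we find $q_k=-q_{k-1}=(-1)^k\Cat_k$ and $q_{k-2}=\frac{3k-3}{4k-2}\,q_k$.
\end{proof}

\begin{theorem}\label{thm33}
Let $X\subset\Sigma$ be a closed subscheme of pure dimension $2$ which is a local complete intersection,
and put $\lambda=\deg X/(4k-2)$. Then for every integral curve $C\subset X$ we have
\begin{equation*}
\omega_X\cdot C=\frac6k\,(\lambda-1)\deg C.
\end{equation*}
\end{theorem}
\begin{proof}
We compute the number $\xi\cdot[I_X]\cdot[I_C]$ on $Y$ in two ways.

A rational cohomology class on $Y$ is determined by its products with the monomials in $h$ and $\xi$.
By (\ref{eq5}) and Lemma \ref{lem32}, the classes $[I_X]/\deg X$ and $[I_C]/\deg C$ therefore depend only on $k$.
Hence
\begin{equation}\label{eq6}
\xi\cdot[I_X]\cdot[I_C]=\kappa\,\lambda\deg C
\end{equation}
with a constant $\kappa$ that depends on $k$, but not on $\mu$, $X$ or $C$.

On the other hand, $I_X$ is a local complete intersection, so it is regularly embedded in $Y$. Its normal
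bundle $N$ has rank $k-1$. Since $I_C\subset I_X$, the self-intersection formula \cite[Corollary 6.3]{F} gives
\begin{equation*}
\xi\cdot[I_X]\cdot[I_C]=\int_{I_C}\xi\cdot c_{k-1}(N).
\end{equation*}
Let $S=\Ker(W\otimes\cO\to Q)$. Then $Y$ is the zero scheme of a regular section of $\cO(1)\boxtimes S^\vee$ on
$\bP(W)\times\bP$. Using (\ref{eq2}), we get
\begin{equation*}
c(T_Y)=\frac{(1+h)^{2k+1}(1+\xi)^{k+2}(1+h+2\xi)}{(1+h+\xi)^{k+2}},\qquad
c(T_{I_X/X})=\frac{(1+\xi)^{k+2}}{c(E\boxtimes\cO(1))}.
\end{equation*}
In the Grothendieck group, $N=T_Y-T_{I_X/X}-p^*T_X$, where $T_X$ is the virtual tangent bundle.
Put $K=c_1(\omega_X)=-c_1(T_X)$. Classes of codimension at least $2$ on $X$ vanish on $I_C$, so there we have
$c(E\boxtimes\cO(1))=(1+\xi)^2+h(1+\xi)$ and
\begin{equation*}
c(N)=F_k+\big(K+(2k+1)h\big)F_k+\frac h{(1+\xi)^k}-(k+1)\,h\,F_{k+1}.
\end{equation*}
By (\ref{eq3}), the coefficient of $\xi^{k-1}$ in $F_k$ is zero. Put $\gamma=(-1)^k\Cat_{k-2}$.
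The coefficients of $\xi^{k-2}$ in $F_k$, $(1+\xi)^{-k}$ and $F_{k+1}$ are
\begin{equation*}
\gamma,\qquad(2k-3)\,\gamma,\qquad(-1)^k\Cat_{k-1}=\frac{4k-6}k\,\gamma.
\end{equation*}
As $(2k+1)+(2k-3)-(k+1)(4k-6)/k=6/k$, it follows that
\begin{equation}\label{eq7}
\xi\cdot[I_X]\cdot[I_C]=\gamma\,\Big(\omega_X\cdot C+\frac6k\deg C\Big).
\end{equation}

It remains to find $\kappa$, and one example suffices. Take a K3 surface whose Picard group is generated by a
very ample line bundle of degree $4k-2$. Its Lazarsfeld Mukai bundle has that line bundle as determinant, is
globally generated, and has $k+2$ independent sections; every nonzero section vanishes in codimension $2$
(see \cite{L}, \cite{V}, \cite[3.1 and 4.1]{R}). So its determinant map is a Tango map, and the surface is embedded
in the corresponding unstable locus. Here $\lambda=1$ and the canonical bundle is trivial. Comparing (\ref{eq6})
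with (\ref{eq7}) gives $\kappa=6\gamma/k$, and the theorem follows.
\end{proof}

\begin{proposition}\label{prop34}
If $k\ge4$, then $\dim\Sigma\le2$.
\end{proposition}
\begin{proof}
Let $V$ be a component of dimension $3$. By (\ref{num24}), it is a smooth connected component.
For general $s$, the zero scheme of $s$ on $V$ is a smooth curve, and it is nonempty because $c_2(E)\cdot h>0$
on $V$ by Lemma \ref{lem32}. Let $\Gamma$ be one of its components. By Corollary \ref{cor28}, $\Gamma$ is
rational of degree $e\le k-1$.

For every large $a$, there is a hypersurface of degree $a$ which contains $\Gamma$ but not $V$.
Theorem \ref{thm33}, applied to its intersection with $V$, gives
\begin{equation*}
\omega_V\cdot\Gamma+ae=\frac6k\Big(\frac{a\deg V}{4k-2}-1\Big)e.
\end{equation*}
Comparing the terms which do not involve $a$, we find $\omega_V\cdot\Gamma=-6e/k$.
The normal bundle of $\Gamma$ is $E\vert_\Gamma$, so adjunction gives $-2=e-6e/k$, i.e., $(6-k)e=2k$.
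For $k\ge4$ the only positive solutions are $(k,e)=(4,4)$ and $(5,10)$. Both violate $e\le k-1$.
\end{proof}

\begin{proposition}\label{prop35}
Let $k\ge4$, and let $X\subset\Sigma$ be an integral surface. Then $\deg X\ge4k-2$ and $\int_Xc_2(E)\ge k+1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem32}, we have to show that $\lambda\ge1$. The same lemma shows that
$j=6\lambda=4\int_Xc_2(E)-\deg X$ is an integer. Theorem \ref{thm33} applies by (\ref{num24}), and it gives
\begin{equation*}
\deg X=\frac{j(2k-1)}3,\qquad \omega_X\cdot\omega_X=\frac{j(6-j)^2(2k-1)}{3k^2}.
\end{equation*}
The second number is an integer because $\omega_X$ is a line bundle. Hence $k^2$ divides $j(6-j)^2$.
For $j=1,\dotsc,5$ the values of $j(6-j)^2$ are $25,32,27,16,5$. This leaves two cases.

If $k=4$ and $j\in\{2,4\}$, then $\deg X$ is not an integer.

If $k=5$ and $j=1$, then $\deg X=3$ and $\omega_X\cdot L=-3$. A general hyperplane section is an integral
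curve of degree $3$ and arithmetic genus $1$, so $X$ is a cubic surface in a $\bP^3$. Since $\Sigma$ is cut out
by quadrics, it contains this $\bP^3$, in contradiction to (\ref{prop23}.4).
\end{proof}

\section{The zeros of a general section}\label{sec4}

\begin{num}\label{num41}
From now on, $k\ge4$ and $X\subset\Sigma$ is an integral surface. We write $I=I_X$. The projection
$\pi\colon I\to\bP$ is generically finite of degree $c=\int_Xc_2(E)\ge k+1$.

Since $\dim\Sigma=2$, the set $Z(s)$ is finite for general $s$. The zero scheme of a general $s$ on $X$ consists
of $c$ distinct smooth points of $X$.

As $\Sigma$ contains no plane, its lines form a family of dimension at most $1$. By (\ref{num25}.ii), the
sections which vanish on some line of $\Sigma$ form a subset of codimension at least $2$ in $\bP$.
\end{num}

\begin{proposition}\label{prop42}
The monodromy group of $\pi$ contains the alternating group on $c$ letters.
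\end{proposition}

The proof follows the pattern of Harris' uniform position theorem \cite[Chapter III]{ACGH}, and needs two lemmas.
Let $x$ be a smooth point of $X$. A section $s\in H_x$ has a derivative $ds\colon T_xX\to E_x$, which comes from
the inclusion $T_xX\subset T_x\Grass_2(H)=\Hom(H_x,E_x)$. Let $J_x(s)=\det(ds)$. This is a quadratic form on $H_x$.

The differential of $\pi$ at $(x,s)$ is the identity on the subspace $H_x/s$, and it induces
$-ds\colon T_xX\to E_x$ on the quotients. So over the smooth locus of $X$, the ramification divisor of $\pi$
is defined by $J$.

\begin{lemma1}\label{lem421}
At every smooth point $x\in X$, the form $J_x$ is nonzero, and the sections with $ds=0$ form a subspace of
codimension at least $2$ in $H_x$.
\end{lemma1}
\begin{proof}
Let $\hat T\subset W^\vee$ be the tangent space to the cone over $X$ at $\alpha_x=\nu_1\wedge\nu_2$. It has
dimension $3$. Modulo $\alpha_x$, its elements are the forms $\dot\nu_1\wedge\nu_2+\nu_1\wedge\dot\nu_2$, where
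$\dot\nu_i(s)=\nu_i(ds(v))$ for some $v\in T_xX$ and all $s\in H_x$.

Let $A=\{s\in H_x\mid ds=0\}$. Then $\hat T$ annihilates $A\wedge H$, so $\dim A\le k-2$ by (\ref{lem22}.2).

If $J_x=0$, the maps $ds$ form a linear space of maps of rank at most $1$. Then they either all kill one nonzero
vector, or all have image in one line. The first case is impossible because $T_xX$ injects into $\Hom(H_x,E_x)$.
In the second case we can choose $\nu_1$ to vanish on that line. Then every element of $\hat T$ is divisible by
$\nu_1$, in contradiction to (\ref{prop23}.3).
\end{proof}

\begin{lemma1}\label{lem422}
Assume that $X$ is not covered by lines, and let $R\subset I$ be the closure of a component of the divisor of $J$.
Then $\pi(R)$ is a hypersurface, and the ramification index of $\pi$ along $R$ is $2$ or $3$.
\end{lemma1}
\begin{proof}
Each $J_x$ is a nonzero quadratic form. Hence $R$ dominates $X$, and it has multiplicity $1$ or $2$ in the
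ramification divisor. It remains to show that $\pi\vert_R$ is generically finite.

Suppose that it is not, and let $(x,s)\in R$ be general. Then $s$ vanishes on an irreducible curve
$\Gamma\subset X$ through $x$. By Lemma \ref{lem421} we have $ds\ne0$, so $s$ does not vanish on all of $X$.
The point $x$ lies on no other component of $\Sigma$. Thus $\Gamma$ is a component of $Z(s)$, and by
Corollary \ref{cor28} it is a rational normal curve of degree $e\le k-1$. Our assumption gives $e\ge2$.

Consequently there is an irreducible family $\cG$ of such curves for which the triples $(\Gamma,x,s)$ with
$x\in\Gamma$ and $s\in H_\Gamma$ dominate $R$. By (\ref{prop23}.2), $\dim H_\Gamma\le k-e$. Therefore
\begin{equation*}
k=\dim R\le\dim\cG+1+(k-e-1),
\end{equation*}
so $\dim\cG\ge e$.

On a resolution of $X$, the strict transforms $\tilde\Gamma$ are smooth rational curves which move in a family of
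dimension at least $e$. Hence $\tilde\Gamma^2\ge e-1$. The Hodge index theorem now gives
\begin{equation*}
\deg X\le\frac{e^2}{e-1}\le e+2\le k+1,
\end{equation*}
in contradiction to Proposition \ref{prop35}.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop42}}]
First assume that $X$ is covered by a complete irreducible $1$-dimensional family of lines. Their vertices form an
integral curve $D$ in the dual space of $\bP$, and $s$ defines a hyperplane section $D_s$ of it.
Let $s$ be general. By (\ref{num25}) and (\ref{num41}), each point of $D_s$ is the vertex of exactly one line, this
line contains exactly one zero of $s$, and every point of $Z_X(s)$ arises in this way. We obtain a surjection
$D_s\to Z_X(s)$ which commutes with monodromy. By the uniform position theorem, the monodromy group of $D_s$ is the
full symmetric group. Since $c\ge2$, the surjection is bijective, and we are done.

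Now assume that $X$ is not covered by lines. For general $s$ and distinct $x,y\in Z_X(s)$, the map
$H\to E_x\oplus E_y$ is surjective by (\ref{num25}.iii). The triples $(x,y,s)$ with this property form a projective
bundle over an open subset of $X\times X$, which is irreducible. So the monodromy group is doubly transitive.

Choose $R$ as in Lemma \ref{lem422}, and let $s$ be a general point of the hypersurface $B=\pi(R)$.
Let $\nu\in H^\vee$ define the tangent hyperplane of $B$ at $s$. Every point $(y,s)$ of the fibre over $s$ is a general
point of a $k$-dimensional component $R'$ of $\pi^{-1}(B)$ which dominates $B$. We claim that $\nu\in E_y^\vee$ if
$\pi$ is not \'etale at $(y,s)$.
\begin{enumerate}
\item[(i)] If $y$ is a smooth point of $X$, the image of $d\pi$ is a proper subspace which contains both $T_sB$ and
$H_y/s$. So $\nu$ vanishes on $H_y$.
\item[(ii)] If $y$ is singular, then $R'=I_C$ for a curve $C$ in the singular locus. Hence $B$ contains the linear
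space $\bP(H_y^\vee)$ through $s$, and again $\nu$ vanishes on $H_y$.
\end{enumerate}
If there were two such points $y$, then $s$ would vanish on a line of $\Sigma$ by (\ref{num25}.iii). By (\ref{num41}),
this does not happen at a general point of a hypersurface. So $\pi$ is \'etale at all points over $s$ but one, and that
point lies on $R$. The local monodromy around $B$ is therefore a transposition or a $3$-cycle. By Jordan's theorem, a
doubly transitive group with such an element contains the alternating group.
\end{proof}

\begin{theorem}\label{thm43}
We have $c=k+1$ and $\deg X=4k-2$. For general $s$, the set $Z_X(s)$ consists of $k+1$ points in linearly general
position in $\bP(Q_s)=\bP^{k-1}$.
\end{theorem}
\begin{proof}
Let $s$ be general and $r=\dim\langle Z_X(s)\rangle$, so $2\le r\le k$. The alternating group acts transitively on the
subsets of each size. Hence any $r$ points of $Z_X(s)$ are linearly independent.

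If $c\ge r+2$, then Proposition \ref{prop27} with $m=r+2$ produces a curve in the finite set $Z(s)$. Therefore
$c\le r+1\le k+1$. Since $c\ge k+1$, we have $c=k+1$ and $r=k$. The degree is given by Lemma \ref{lem32}.
\end{proof}

\begin{proposition}\label{prop44}
$X$ is the only integral surface in $\Sigma$.
\end{proposition}
\begin{proof}
Let $X'$ be another one, and let $s$ be general. Represent the points of $Z_X(s)$ by forms
$\alpha_1,\dotsc,\alpha_{k+1}$ whose only relation is $\sum\alpha_i=0$. A point $y\in Z_{X'}(s)$ lies in $\bP(Q_s)$ and
not on $X$. Write $\alpha_y=\sum z_i\alpha_i$.

In the notation of (\ref{num26}), we have $\dim H'\ge k+1$ by (\ref{prop23}.2), so $H'$ is Lagrangian. For $v\in H'$,
it follows that $zv\in H'$ if and only if $v$ lies in the kernel of $\omega(z\,\cdot\,,\,\cdot\,)\vert_{H'}$. This form
is induced by $\alpha_y$, so it has rank $2$. Hence (\ref{num26}) applies.

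If the $z_i$ take $l$ distinct values, then the forms $\beta_u$ span a space of dimension $l-1$. Since $Z(s)$ is finite,
we must have $l=2$. Thus $y$ is represented by $\sum_{i\in T}\alpha_i$ for a subset $T$ with $2\le\vert T\vert\le k-1$.

Different unordered partitions of $Z_X(s)$ into two parts give different points. By Proposition \ref{prop42}, the
monodromy orbit of $y$ has $\binom{k+1}{\vert T\vert}$ elements, or half that number if $2\vert T\vert=k+1$.
For $k\ge4$ this exceeds $k+1$ in both cases. But $Z_{X'}(s)$ has only $k+1$ points by Theorem \ref{thm43}.
\end{proof}

\section{K3 surfaces and their syzygies}\label{sec5}

We keep the assumptions of (\ref{num41}), and now write $E$ and $L$ for the restrictions to $X$.

\begin{proposition}\label{prop51}
The surface $X$ spans $\bP(W)$, it is arithmetically Cohen--Macaulay, and $\omega_X\cong\cO_X$.
In particular, $W=H^0(L)$ and $H^1(L^{\otimes j})=0$ for all $j$.
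\end{proposition}
\begin{proof}
If $w\in W$ vanishes on $X$, then by Theorem \ref{thm43} it vanishes on $\bP(Q_s)$ for general $s$. So it maps to zero
in $H^0(\bP,Q)$, which equals $W$ by (\ref{eq2}). Hence $X$ spans.

By Theorems \ref{thm33} and \ref{thm43}, $\omega_X$ is numerically trivial. A general hyperplane section $C$ is
therefore an integral Gorenstein curve of degree $4k-2$ and arithmetic genus $2k$ which spans $\bP^{2k-1}$.
By Riemann--Roch, the degree $0$ line bundle $\omega_C\otimes L^{-1}$ has a section, so $\omega_C\cong L\vert_C$.
Moreover $C$ attains Castelnuovo's bound for the arithmetic genus, so it is arithmetically Cohen--Macaulay
\cite[Chapter 3]{H}. Thus its homogeneous coordinate ring is Gorenstein.

The maps $H^1(\cI_X(j-1))\to H^1(\cI_X(j))$ are then surjective, and the maps $H^1(\cO_X(j-1))\to H^1(\cO_X(j))$ are
injective. The first groups vanish for $j\le0$ and the second for $j\gg0$, so all of them vanish. Hence the coordinate
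ring of $X$ is Cohen--Macaulay. Its quotient by a general linear form is the coordinate ring of $C$, so it is Gorenstein,
and $\omega_X\cong\cO_X$.
\end{proof}

\begin{lemma}\label{lem52}
We have $H^0(E)=H$, and $H^i(E)=H^i(E\otimes L)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Let $s$ be general and $Z=Z_X(s)$, so that there is an exact sequence
\begin{equation*}
0\to\cO_X\to E\to\cI_Z\otimes L\to0.
\end{equation*}
By Theorem \ref{thm43} and Proposition \ref{prop51}, we have $h^0(\cI_Z\otimes L)=k+1$, $h^1(\cI_Z\otimes L)=1$ and
$H^1(\cI_Z\otimes L^{\otimes2})=0$. This gives $h^0(E)=k+2$ and the vanishing for $E\otimes L$. The map $H\to H^0(E)$
is injective: if $t$ vanishes on $X$, then so does $t\wedge H\subset W$, and $X$ spans.

Twisting the sequence by $L^{-1}$ shows that $H^0(E^\vee)=0$, so $H^2(E)=0$ by duality. The map
$H^1(\cI_Z\otimes L)\to H^2(\cO_X)$ is then a surjection between spaces of dimension $1$, and $H^1(E)=0$ follows.
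\end{proof}

\begin{theorem}\label{thm53}
We have $K_{k-2,2}(X;L)=0$.
\end{theorem}
\begin{proof}
We follow \cite[section 4]{R}, using derived direct images because $\pi$ need not be finite. Put
$\cL_j=R\pi_*p^*L^{\otimes j}$. On $X\times\bP$ there is a resolution
\begin{equation*}
0\to L^{-1}\boxtimes\cO(-2)\to E^\vee\boxtimes\cO(-1)\to\cO\to\cO_I\to0.
\end{equation*}
We twist it by $L^{\otimes j}$ and push it forward, using (\ref{prop51}), (\ref{lem52}) and Serre duality.
This shows that $\cL_0$ and $\cL_1$ are vector bundles which sit in exact sequences
\begin{equation*}
0\to\cO\to\cL_0\to Q^\vee(-2)\to0,\qquad0\to Q\to\cL_1\to\cO(-2)\to0,
\end{equation*}
and that $\cL_2$ is represented by a complex in degrees $-2,-1,0$ of the form
\begin{equation*}
W\otimes\cO(-2)\to H^0(E\otimes L)\otimes\cO(-1)\to H^0(L^{\otimes2})\otimes\cO.
\end{equation*}

The exterior powers of (\ref{eq2}) give a resolution of $\wedge^iQ$ of length $i+1$. It starts with
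$\wedge^iW\otimes\cO$, and its $l$-th term is a sum of copies of $\cO(-l)$ \cite[proof of Theorem 4.4]{R}.
Taking tensor products, we obtain two facts.
\begin{enumerate}
\item[(i)] The map $\wedge^{k-1}W\otimes W\to H^0(\bP,\wedge^{k-1}Q\otimes Q)$ is surjective, since
$H^l(\bP,\cO(-l))=0$ for $l>0$.
\item[(ii)] The map $\wedge^{k-2}W\otimes H^0(L^{\otimes2})\to H^0(I,\wedge^{k-2}Q\otimes L^{\otimes2})$ is bijective,
since $\cO(-l)$ has no cohomology for $1\le l\le k+1$.
\end{enumerate}
Here and below we omit the pullbacks to $I$.

The surjection $Q\to L$ on $I$ has an exact Koszul complex
\begin{equation*}
0\to\wedge^kQ\to\wedge^{k-1}Q\otimes L\to\wedge^{k-2}Q\otimes L^{\otimes2}\to\wedge^{k-3}Q\otimes L^{\otimes3}\to\dotsb
\end{equation*}
Let $\cZ$ be the cokernel of its first map. The direct image $\wedge^kQ\otimes\cL_0\to\wedge^{k-1}Q\otimes\cL_1$ of that
map restricts to the natural inclusion $\wedge^kQ\to\wedge^{k-1}Q\otimes Q$. On the quotients it induces a map
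\begin{equation*}
\delta\colon\wedge^kQ\otimes Q^\vee(-2)\to\wedge^{k-1}Q\otimes\cO(-2)
\end{equation*}
between isomorphic bundles, so $\det\delta$ is constant.

Let $s$ be general, and let $\sum\alpha_i=0$ be the relation among the points of $Z_X(s)$. At $s$, the map $\delta$ is
given by the pairing
\begin{equation*}
(\bC^{k+1}/\bC)\times Q_s\to\bC,\qquad(f,w)\mapsto\sum_if_i\,\alpha_i(w).
\end{equation*}
This pairing is perfect because there is no other relation. So $\delta$ is an isomorphism, and
$R\pi_*\cZ=(\wedge^{k-1}Q\otimes Q)/\wedge^kQ$. Since $H^1(\bP,\wedge^kQ)=H^1(\bP,\cO(k))=0$, it follows from (i) that
$\wedge^{k-1}W\otimes W\to H^0(I,\cZ)$ is surjective.

A Koszul cycle in $\wedge^{k-2}W\otimes H^0(L^{\otimes2})$ defines a section of $\cZ$. After subtracting a boundary we
may assume that this section is zero. Then the cycle is zero by (ii).
\end{proof}

\begin{num}
\emph{Proof of the Main Theorem.}
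The bound on $\dim\Sigma$ is (\ref{prop34}), and the uniqueness of $X$ is (\ref{prop44}). Assertions 1 to 3 follow from
(\ref{num24}), (\ref{thm43}), (\ref{prop51}) and (\ref{lem52}).

The coordinate ring of $X$ is Gorenstein of codimension $2k-2$ and regularity $3$, so $K_{p,2}$ is dual to $K_{2k-2-p,1}$.
By (\ref{thm53}) we have $K_{k,1}=0$. Hence $K_{p,1}=0$ for $p\ge k$, and $K_{p,2}=0$ for $p\le k-2$. The remaining Betti
numbers are then determined by the Hilbert function, which is that of a K3 surface of genus $2k$.\qed
\end{num}

\begin{num}
\emph{Proof of Corollary \textup{\ref{cor11}}.}
The determinant map of $H$ is a Tango map. Where $H$ generates $\cE$, the map $\phi$ is the classifying map to
$\Grass_2(H)$, and its image lies in $\Sigma$. So the first claim follows from the Main Theorem.

Let $\tilde X$ be the minimal resolution of the normalization of $X$. Since $\omega_X$ is trivial, $-K_{\tilde X}$ is
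represented by an effective divisor, which is zero only if $X$ is normal with rational double points. In that case
$\tilde X$ is a K3 surface, because $H^1(\cO_X)=0$. Otherwise $\tilde X$ is birationally ruled.\qed
\end{num}

\begin{num}
\emph{Proof of Corollary \textup{\ref{cor12}}.}
The flat limit $X_0$ is a closed subscheme of dimension $2$ of the unstable locus of $\mu_0$. So it contains the surface
$X$ of the Main Theorem. Both have the Hilbert polynomial of a K3 surface of degree $4k-2$, hence $X_0=X$.\qed
\end{num}

\begin{remark}\label{rem57}
Singular surfaces occur for every $k$. Let $H$ be the space of polynomials of degree at most $k+1$, and let $\mu$ be the
Wronskian $s\wedge t\mapsto st'-s't$, which takes values in the polynomials of degree at most $2k$. This is the Tango map
behind the Weyman modules of \cite{AFP}. If $e_z\in H^\vee$ denotes evaluation at $z$, then $W^\vee$ contains the forms
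$e_z\wedge e_z'$ and their derivatives $e_z\wedge e_z''$. So $X$ is the tangent developable of the rational normal curve of
degree $2k$.

This surface is a limit of smooth K3 surfaces. We do not know whether the same holds for every $X$ in the Main Theorem.
We also make no claim about the scheme structure of $\Sigma$, or about its components of smaller dimension.
\end{remark}

\begin{remark}\label{rem58}
Two extensions are left open.
\begin{enumerate}
\item[(i)] A general K3 surface of odd genus $2k+1$ carries rank $2$ bundles with $k+2$ sections whose determinant has
$2k+2$ sections, one more than the bound (\ref{eq1}). For $\dim W=2k+2$, Lemma \ref{lem22} only bounds the tangent spaces
of $\Sigma$ by $4$. So it no longer shows that a surface in $\Sigma$ is a local complete intersection.
\item[(ii)] For bundles of rank $r$ with $n$ sections, the analogue of (\ref{eq1}) is $\dim W\ge r(n-r)+1$. This is the
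number of sections of the polarization on a K3 surface of genus $r(n-r)$. It is natural to ask whether the rigid bundles on
these surfaces admit a similar characterization. We do not have a substitute for Proposition \ref{prop27} when both $r$ and
$n-r$ are at least $3$.
\end{enumerate}
\end{remark}

\end{document}
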